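\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{problems}{Problems}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\age}{\mathrm{Age}}
\newcommand{\res}[1]{_{\restriction #1}}

\title{Long paths are not the only obstruction\\ to labelled well-quasi-ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of finite graphs is \emph{$2$-wqo} if it has no infinite antichain for
embeddability when the vertices are labelled in all possible ways with two
labels. The basic example of a class that is well-quasi-ordered (wqo) and not
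$2$-wqo is the class of paths. Lopez conjectured that every hereditary class
that is not $2$-wqo existentially transduces all paths, and Dumas and Lopez
proved this for classes of bounded clique-width. We disprove the conjecture.
We construct $2^{\aleph_0}$ pairwise incomparable wqo ages that are not
$2$-wqo and from which no existential transduction produces arbitrarily long
induced paths. These ages have bounded twin-width and are minimal classes of
unbounded clique-width. We also prove that the conjecture holds for classes
without large half-graphs.
\end{abstract}

\section{Introduction and presentation of the results}

Throughout, graphs are simple and undirected. The finite paths form a chain
under embeddability, but they become an infinite antichain once their two ends
are marked. Pouzet and Zaguia \cite{PZ} rely on this remark when they build
$2^{\aleph_0}$ well-quasi-ordered ages from long labelled paths. This paper is
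about the converse. If marking vertices creates an infinite antichain in a
class of graphs, are long paths, in some form, unavoidable?

A graph \emph{embeds} in another if it is isomorphic to one of its induced
subgraphs. The \emph{age} $\age(G)$ of a graph $G$ is the class of finite
graphs that embed in $G$. A class of finite graphs is \emph{hereditary} if it
is closed under induced subgraphs, and \emph{well-quasi-ordered} (wqo) if it
has no infinite antichain. It is \emph{$2$-wqo} if its members, labelled in all
possible ways with two labels, are wqo under label-preserving embeddings. It is
\emph{labelled wqo} if the same holds for labels from any wqo, embeddings being
allowed to increase labels.

The question whether two labels suffice goes back to Pouzet \cite{P72}. For
hereditary classes of graphs it is now settled. Dumas and Lopez \cite{DL}
showed that $2$-wqo implies labelled wqo for classes of bounded clique-width.
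Duron, M\"ahlmann and Toru\'nczyk \cite{DMT} showed that $2$-wqo forces bounded
clique-width, as conjectured in \cite{DRT}.

It remains to understand the classes that are not $2$-wqo. They need not
contain long induced paths, as the complements of paths show. In the known
examples, however, paths can be recovered by colouring the vertices and
applying an existential first-order formula. This operation is called an
\emph{existential transduction} (see Subsection~\ref{ss:trans}). Since
embeddings preserve existential formulas, a class from which all paths can be
recovered in this way is not labelled wqo. The converse is Conjecture~26 of
Lopez \cite{L}, in the form given in \cite{DL}.

\begin{conjecture}
A hereditary class of finite graphs that is not $2$-wqo existentially
transduces the class of all finite paths.
\end{conjecture}

Dumas and Lopez proved it for classes of bounded clique-width
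(Theorem~\ref{thm:DL} below). We show that it is false, even for wqo ages.

\begin{theorem}\label{thm:main}
There are $2^{\aleph_0}$ ages of graphs, pairwise incomparable for inclusion,
such that each of them, say $\mathcal A$, has the following properties.
\begin{enumerate}
\item[(1)] $\mathcal A$ is wqo, and every proper hereditary subclass of
$\mathcal A$ is labelled wqo.
\item[(2)] $\mathcal A$ is not $2$-wqo.
\item[(3)] For every existential transduction, the induced paths in the graphs
that it produces from $\mathcal A$ have bounded length.
\end{enumerate}
\end{theorem}

There are also bipartite examples (Remark~\ref{rem:bip}). The construction
combines lexicographical sums of labelled graphs, as in \cite{PZ}, with
congruences modulo powers of $2$. Such congruences underlie the \emph{power
graphs} of Lozin, Razgon and Zamaraev \cite{LRZ}, a hereditary wqo class of
unbounded clique-width. Our proof of (1) follows the scheme used for that class
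in \cite{LRZ,DS}. The main new work is the proof of (3).

The same ages show that the theorem of Dumas and Lopez does not extend from
clique-width to twin-width.

\begin{corollary}\label{cor:width}
The ages of Theorem~\ref{thm:main} can be chosen to have twin-width at most $5$
and to be closed under replacing a vertex by a cograph. They are minimal
hereditary classes of unbounded clique-width, and they are not minimal of
unbounded linear clique-width.
\end{corollary}

By contrast, the minimal classes of \cite{CFKLZ} and \cite{BC} are minimal for
both versions of clique-width.

A \emph{half-graph of order $t$} in a graph consists of vertices
$a_1,\dots,a_t,b_1,\dots,b_t$ such that $a_i$ is adjacent to $b_j$ exactly when
$i\le j$. A class is \emph{stable} if the half-graphs in its members have
bounded order. Our ages are not stable, and no counterexample is.

\begin{theorem}\label{thm:stable}
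A stable hereditary class of finite graphs that is not $2$-wqo existentially
transduces the class of all finite paths.
\end{theorem}

M\"ahlmann \cite{M} proved that every hereditary class of unbounded shrub-depth
interprets all paths by first-order formulas. This applies to the classes in
both theorems. Theorem~\ref{thm:stable} shows that in the stable case universal
quantifiers can be traded for colours. Theorem~\ref{thm:main} shows that in
general they cannot.

The following questions are not settled here.

\begin{problems}\leavevmode
\begin{enumerate}
\item[(i)] Can a hereditary wqo class contain infinitely many minimal
hereditary classes that are not $2$-wqo?
\item[(ii)] Suppose that a hereditary wqo class is closed under replacing a
vertex by any member of the class. Is it $2$-wqo?
\end{enumerate}
\end{problems}

\subsubsection*{An outline of the proof of Theorem~\ref{thm:main}}

We take the age of a graph $\Gamma$ on $\ZZ$. The adjacency of $x$ and $y$ is
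determined by their residues modulo $2^k$, for the first $k$ such that $x-y$ is
not congruent to $-1$, $0$ or $1$. Subject to this rule, $\Gamma$ is generic.

Two facts drive the proof. A set that misses a residue class modulo $2^k$
induces an iterated lexicographical sum with $2^k$ labels
(Lemma~\ref{lem:gap}), and such sums are labelled wqo. On the other hand, every
iterated sum that respects the adjacencies already decided reappears at a
larger modulus, on residues that are far from each other
(Lemma~\ref{lem:copy}). Items (1) and (2) follow quickly.

For (3), suppose that an existential formula defines a graph of bounded degree
on a set $U$. Each edge has a witness of bounded size. If $U$ came near every
residue modulo a large power of $2$, we could assemble new witnesses from
single vertices of old ones, in enough ways to exceed the bound on degrees
(Lemma~\ref{lem:interval}). So $U$ avoids an interval of residues. The relevant
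parts of the witnesses then lie in a labelled wqo class, which bounds the size
of the connected components (Proposition~\ref{prop:components}). A category
argument gives $2^{\aleph_0}$ incomparable ages.

\section{Prerequisites}

We write $[n]:=\{1,\dots,n\}$. For a graph $G$, we set $G(x,y):=1$ if $x$ and
$y$ are adjacent and $G(x,y):=0$ otherwise. The graph induced on a set $S$ is
$G\res S$.

\subsection{Lexicographical sums of labelled graphs}

Let $L$ be a finite set. An \emph{$L$-labelled graph} is a graph with a map
$\ell$ from its vertex set to $L$, and an \emph{operation} is a map
$\star:L\times L\to\{0,1\}$. If $G$ and $G'$ are disjoint $L$-labelled graphs,
$G\oplus_\star G'$ is their union together with the edges $\{x,y\}$ such that
$x\in V(G)$, $y\in V(G')$ and $\ell(x)\star\ell(y)=1$. This is the
lexicographical sum of \cite{PZ} over a two-element chain.

An \emph{$L$-cograph} is an $L$-labelled graph that is empty or is built from
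single vertices by such sums, where the operation may change from one sum to
the next. A nonempty $L$-cograph is thus described by an ordered binary tree.
The leaves are the vertices, each internal node carries an operation, and the
adjacency of two vertices is given by the operation at their least common
ancestor. For $|L|=1$ these are the cographs. In general they have clique-width
at most $2|L|$. They are, up to minor variations, the $m$-partite cographs of
\cite{GHNOO}; see also \cite{DRT}. The next lemma is standard.

\begin{lemma}\label{lem:cog}
Let $L$ be finite.
\begin{enumerate}
\item[(1)] The class of $L$-cographs is closed under taking induced subgraphs,
and under replacing a vertex by a cograph whose vertices inherit its label. It
is also closed under replacing $G(x,y)$ by $G(x,y)+(\ell(x)\star\ell(y))$
modulo $2$, for all $x\ne y$, where $\star$ is a symmetric operation.
\item[(2)] A finite $L$-labelled graph whose labels are pairwise distinct is an
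$L$-cograph.
\item[(3)] The $L$-cographs, with additional labels from a wqo, are wqo under
embeddings that preserve $\ell$ and do not decrease the additional labels. In
particular, their induced paths have bounded length.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is read off the tree. For (2), split off one vertex at a time. For
(3), apply Kruskal's theorem \cite{Kr} to the ordered trees, labelled by the
operations at internal nodes and by both labels at leaves. The resulting tree
embeddings preserve least common ancestors, their operations, and the
distinction between left and right, so they induce graph embeddings. The last
assertion follows because paths with marked ends form an antichain.
\end{proof}

\subsection{Existential transductions}\label{ss:trans}

A \emph{colouring} of a graph adds unary predicates, taken from a finite list
fixed in advance. A formula is \emph{existential} if it has the form
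$\exists\bar z\,\theta$, where $\theta$ is a Boolean combination of
adjacencies, equalities and colours. Up to equivalence, existential formulas
are closed under conjunction, disjunction and existential quantification.

An \emph{existential transduction} consists of a list of colours, an integer
$c\ge1$, and existential formulas $\varphi_{ab}(x,y)$ for $a,b\in[c]$. It
\emph{produces} a graph $H$ from $G$ if $V(H)\subseteq V(G)\times[c]$ and, for
some colouring of $G$, distinct vertices $(x,a)$ and $(y,b)$ of $H$ are
adjacent exactly when $\varphi_{ab}(x,y)$ holds. A class \emph{existentially
transduces} all paths if a single transduction produces every finite path from
its members.

We allow $V(H)$ to be arbitrary, so Theorem~\ref{thm:main} also covers the
definitions in which $V(H)$ is specified by a formula. In the proof of
Theorem~\ref{thm:stable}, $c=1$ and $V(H)$ is a colour class.

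\begin{theorem}[Dumas and Lopez \cite{DL}]\label{thm:DL}
A hereditary class of finite graphs of bounded clique-width is not $2$-wqo if
and only if it existentially transduces the class of all finite paths.
\end{theorem}

We use this result only for Corollary~\ref{cor:width}.

\section{Dyadic graphs}

In this section we construct the graphs and prove items (1) and (2) of
Theorem~\ref{thm:main}.

\subsection{Sets that miss a residue class}

Two integers $x,y$ are \emph{$k$-close} if $x-y$ is congruent to $-1$, $0$ or
$1$ modulo $2^k$, and \emph{$k$-far} otherwise. Integers that are $k$-far are
distinct and $(k+1)$-far. If $2\le|x-y|\le2^k-2$, then $x$ and $y$ are $k$-far.

\begin{definition}
A graph $\Gamma$ on $\ZZ$ is \emph{dyadic} if consecutive integers are
nonadjacent and, for every $k$, the adjacency of two $k$-far integers depends
only on their residues modulo $2^k$.
\end{definition}

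For example, joining distinct nonzero integers that have the same $2$-adic
valuation gives a dyadic graph. The power graphs of \cite{LRZ} are obtained
from it by also joining consecutive integers.

If $|x-y|\ge2$, there is a unique $k\ge1$ such that $x$ and $y$ are $k$-close
and $(k+1)$-far. We call it the \emph{level} of $\{x,y\}$. To specify a dyadic
graph is to choose freely one \emph{bit of level $k$} for every unordered pair
of residues modulo $2^{k+1}$ that are $k$-close and $(k+1)$-far, for all
$k\geq 1$. The bits of level less than $n$ determine the adjacency of all
$n$-far pairs. The dyadic graphs thus form a Cantor space $\mathfrak D$.

\begin{lemma}\label{lem:gap}
Let $\Gamma$ be dyadic, let $k\ge2$, and let $S\subseteq\ZZ$ be a finite set
that misses a residue class modulo $2^k$. Then $\Gamma\res S$, labelled by
residues modulo $2^k$, is a $(\ZZ/2^k\ZZ)$-cograph.
\end{lemma}

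\begin{proof}
We use induction on $|S|$. Let $r$ belong to the missing class, and write each
$x\in S$ as
\[
x=r+2^kt(x)+s(x),\qquad 1\le s(x)\le2^k-1 .
\]
The label of $x$ determines $s(x)$. If $t$ is constant on $S$, the labels are
distinct and Lemma~\ref{lem:cog}(2) applies.

Otherwise, let $j$ be the largest integer such that $t$ is constant modulo
$2^j$ on $S$. The residue of $t$ modulo $2^{j+1}$ splits $S$ into two nonempty
sets $S_0,S_1$. For $x\in S_0$ and $y\in S_1$,
\[
x-y\equiv2^{k+j}+s(x)-s(y)\pmod{2^{k+j+1}},
\]
and the right-hand side lies between $2$ and $2^{k+j+1}-2$. Hence $x$ and $y$
are $(k+j+1)$-far. On each $S_i$, the label determines the residue modulo
$2^{k+j+1}$. So $\Gamma(x,y)$ depends only on the labels of $x$ and $y$. Thus
$\Gamma\res S=\Gamma\res{S_0}\oplus_\star\Gamma\res{S_1}$ for some operation
$\star$, and the induction hypothesis applies to both terms.
\end{proof}

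\subsection{Rich graphs}

\begin{definition}
A \emph{template} is a finite graph $F$ with a map $h:V(F)\to\ZZ$, the
\emph{height}, such that $F$ labelled by $h$ is an $L$-cograph for some finite
$L\subseteq\ZZ$. It is \emph{compatible} with a dyadic graph $\Gamma$ if
\[
F(u,v)=\Gamma(h(u),h(v))\quad\text{whenever }|h(u)-h(v)|\ge2 .
\]
The graph $\Gamma$ is \emph{rich} if for every compatible template $(F,h)$ and
every $p$ there is an embedding $f$ of $F$ in $\Gamma$ such that
$f(v)\equiv h(v)\pmod{2^p}$ for all $v$, and $|f(u)-f(v)|\ge2$ for all
$u\ne v$.
\end{definition}

\begin{lemma}\label{lem:rich}
The rich graphs form a dense $G_\delta$ subset of $\mathfrak D$.
\end{lemma}

\begin{proof}
Fix a nonempty template $(F,h)$ and an integer $p$. Let $O$ be the set of those
$\Gamma\in\mathfrak D$ that are not compatible with $(F,h)$ or admit an
embedding as in the definition. This set is open, and there are countably many
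such sets. By Baire's theorem it suffices to prove that $O$ is dense.

Suppose that the bits of level less than $n$ are prescribed. We may take
$n\ge\max(p,2)$, and so large that any two heights differ by at most $2^n-2$.
The prescribed bits then decide whether $(F,h)$ is compatible. If it is not, we
are done, so assume that it is.

Take a tree describing $(F,h)$. Let $a_0a_1a_2\dots$ be the finite binary word
that records the branch from the root to the leaf $v$, with $0$ for left and
$1$ for right. Set
\[
t(v):=\sum_ia_i2^i,\qquad f(v):=h(v)+2^nt(v).
\]
Let $u\ne v$. If $|h(u)-h(v)|\ge2$, then $f(u)$ and $f(v)$ are $n$-far, and
their adjacency is already equal to $\Gamma(h(u),h(v))=F(u,v)$.

If $|h(u)-h(v)|\le1$, let $j$ be the depth of the least common ancestor of $u$
and $v$. Then $t(u)-t(v)\equiv2^j\pmod{2^{j+1}}$, so the pair $\{f(u),f(v)\}$
has level $n+j$. We give its bit the value $F(u,v)$.

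These assignments are consistent. Indeed, the residues of $f(u)$ and $f(v)$
modulo $2^{n+j+1}$ determine $h(u)$ and $h(v)$, and then $t(u)$ and $t(v)$
modulo $2^{j+1}$. So they determine the least common ancestor and the side on
which each vertex lies, and hence $F(u,v)$. Any choice of the remaining bits
gives a member of $O$.
\end{proof}

\begin{remark}
If the bits are chosen by independent tosses of a fair coin, the graph is
almost surely rich. Indeed, the proof prescribes at most $|V(F)|^2$ bits, of
levels between $n$ and $n+|V(F)|$, and it works for every large $n$.
\end{remark}

We use richness in the following form.

\begin{lemma}\label{lem:copy}
Let $\Gamma$ be rich, let $(F,h)$ be a compatible template, and let $p$ be an
integer. For every large enough $q$ there is a map $f:V(F)\to\ZZ$, congruent to
$h$ modulo $2^p$, with the following property: if $x_v\equiv f(v)\pmod{2^q}$
for all $v$, then $v\mapsto x_v$ is an embedding of $F$ in $\Gamma$.
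\end{lemma}

\begin{proof}
Take $f$ as in the definition of richness, and $q$ so large that the values of
$f$ are pairwise $q$-far.
\end{proof}

\subsection{The age of a rich graph}

\begin{proposition}\label{prop:wqo}
Let $\Gamma$ be rich.
\begin{enumerate}
\item[(1)] $\age(\Gamma)$ consists of the underlying graphs of the compatible
templates. It is closed under replacing a vertex by a cograph.
\item[(2)] For every proper hereditary subclass $\mathcal C$ of $\age(\Gamma)$
there is a finite set $L$ such that every member of $\mathcal C$ underlies an
$L$-cograph. In particular, $\mathcal C$ is labelled wqo.
\item[(3)] $\age(\Gamma)$ is wqo.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Compatible templates embed in $\Gamma$ by richness. Conversely, if $S$ is
finite, then $\Gamma\res S$ with $h(x):=x$ is a compatible template, by
Lemma~\ref{lem:cog}(2). Replacing a vertex by a cograph of the same height
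turns a compatible template into a compatible template.

(2) Let $F\in\age(\Gamma)\setminus\mathcal C$. By (1) and Lemma~\ref{lem:copy},
there is $q\ge2$ such that every set meeting all residue classes modulo $2^q$
contains a copy of $F$. So if $\Gamma\res S\in\mathcal C$, then $S$ misses a
class. Apply Lemma~\ref{lem:gap} and Lemma~\ref{lem:cog}(3).

(3) Let $G_0,G_1,\dots$ belong to $\age(\Gamma)$. If $G_0$ embeds in no later
term, then all later terms lie in a proper hereditary subclass, and by (2) one
of them embeds in a subsequent one.
\end{proof}

For $r\ge2$, let $H_r$ be the graph on $[2^r]\times[r]$ in which distinct
vertices $(s,i)$ and $(s',j)$ are adjacent if $\Gamma(i,j)=1$, or if $s=s'$ and
$|i-j|=1$. Its \emph{rows} are the sets $\{s\}\times[r]$, and its \emph{layers}
are the sets $[2^r]\times\{i\}$. This is a pattern in the sense of
\cite{BC,DMT}, and the antichain argument below is the one used in \cite{DMT}.

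\begin{proposition}\label{prop:not2}
If $\Gamma$ is rich, then every $H_r$ belongs to $\age(\Gamma)$, and
$\age(\Gamma)$ is not $2$-wqo.
\end{proposition}

\begin{proof}
Give $(s,i)$ the height $i$. Each row has distinct heights, and $H_r$ is the
sum of its rows for the operation $i\star j:=\Gamma(i,j)$. Hence $H_r$ is a
compatible template.

Mark the first and last layers of each $H_r$. Suppose that $r<r'$ are even and
that $g$ is a mark-preserving embedding of $H_r$ in $H_{r'}$. For $i\in[r]$, we
find a set $A_i$ of at least $2^{r-i}$ vertices of layer $i$ that $g$ sends
into a single layer $w_i$, with $w_1\in\{1,r'\}$ and $|w_{i+1}-w_i|=1$.

The set $A_1$ exists by the pigeonhole principle. Let $i<r$. If
$(s,i)\in A_i$, then $(s,i+1)$ has both a neighbour and a non-neighbour in
$A_i$. A vertex of $H_{r'}$ that distinguishes two other vertices of layer
$w_i$ lies in layer $w_i-1$ or $w_i+1$. So at least half of these vertices
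$(s,i+1)$ are sent into one such layer, and they form $A_{i+1}$.

Now $|w_r-w_1|$ is odd and at most $r-1<r'-1$. Thus layer $w_r$ is unmarked,
whereas $A_r$ is nonempty and marked. This is a contradiction.
\end{proof}

\section{Existential formulas in a rich graph}

In this section we finish the proof of Theorem~\ref{thm:main}. Fix a rich graph
$\Gamma$, a finite list of colours, an existential formula $\psi(x,y)$, and an
integer $D\geq 1$. Let $G$ be a colouring of a finite induced subgraph of
$\Gamma$, and let $U\subseteq V(G)$. The \emph{$\psi$-graph} on $U$ joins
distinct $x,y\in U$ when $\psi(x,y)$ or $\psi(y,x)$ holds in $G$.

\begin{proposition}\label{prop:components}
There is an integer $N$, depending only on $\Gamma$, the list of colours,
$\psi$ and $D$, such that $|U|\le N$ whenever the $\psi$-graph on $U$ is
connected and has maximum degree at most $D$.
\end{proposition}

\subsection{Witnesses and clusters}

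We may assume that $\psi$ is symmetric. Let $m\ge2$ bound its number of
variables. A \emph{witness} for an edge $\{x,y\}$ of the $\psi$-graph is a
tuple $w=(w_1,\dots,w_n)$ of $n\le m$ distinct vertices of $G$, with $w_1=x$
and $w_2=y$, such that $\psi(x,y)$ holds in the coloured graph induced on its
entries. Every edge has a witness.

The \emph{type} of a tuple of distinct vertices records its length, the colours
of its entries, and their adjacencies. Witnesses have finitely many types. If a
tuple has the type of a witness, then its first two entries satisfy $\psi$.

Given a witness $w$ and an integer $p$, join two indices $b,c$ when $w_b$ and
$w_c$ are $p$-close. The connected components of this graph on $[n]$ are the
\emph{$p$-clusters} of $w$. They become finer as $p$ increases. We use two
facts.
\begin{enumerate}
\item[(a)] If $b$ and $c$ lie in the same $p$-cluster, then
$w_b\equiv w_c+j\pmod{2^p}$ for some $j$ with $|j|<m$.
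\item[(b)] If $b$ and $c$ lie in different $p$-clusters and
$x\equiv w_b\pmod{2^p}$, then $x\ne w_c$ and $\Gamma(x,w_c)=\Gamma(w_b,w_c)$.
\end{enumerate}

\subsection{Bounded degree forces a missing interval}

\begin{lemma}\label{lem:interval}
There is an integer $k\ge2$, independent of $G$ and $U$, with the following
property. If all degrees in the $\psi$-graph on $U$ lie between $1$ and $D$,
then there is an integer $a$ such that no element of $U$ is congruent modulo
$2^k$ to $a+j$ for any $j$ with $|j|<m$.
\end{lemma}

\begin{proof}
A \emph{profile} consists of the type of a tuple of length $n\le m$, a set
$C\subseteq[n]$ containing $1$, and integers $o_b$, for $b\in C$, with
$|o_b|<2m$. Let $\tau$ be the number of profiles and let $T:=m\tau$. Let
$\pi_0,\dots,\pi_{T-1}$ be a list of all profiles, repeated $m$ times.

We choose integers $p_0<p_1<\dots<p_T$, starting with $2^{p_0}\ge4m$. Given
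$p_t$, there are, up to isomorphism, finitely many compatible templates with at
most $m+D$ vertices and with heights between $-2m$ and $2^{p_t}+2m$. We take
$p_{t+1}$ so large that Lemma~\ref{lem:copy} holds for all of them with $p=p_t$
and $q=p_{t+1}$. Set $k:=p_T$.

Suppose that the conclusion fails for $G$ and $U$. Since no vertex of the
$\psi$-graph is isolated, every integer $a$ has a witness $w(a)$ whose first
entry is congruent to $a+j$ modulo $2^k$ for some $j$ with $|j|<m$. We choose
$w(a)$ so that it depends only on $a$ modulo $2^k$.

Let $p_0\le p\le k$, and let $C$ be the $p$-cluster of the index $1$ in $w(a)$.
By (a), for each $b\in C$ there is an integer $o_b$ such that
\[
w(a)_b\equiv a+o_b\pmod{2^p},\qquad|o_b|<2m .
\]
This integer is already determined by the congruence modulo $2^{p_0}$, so it
does not depend on $p$. The type of $w(a)$, the set $C$ and the integers $o_b$
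form the \emph{profile of $a$ at $p$}. We say that $a$ is \emph{good at stage
$t$} if its profiles at $p_t$ and at $p_{t+1}$ are both equal to $\pi_t$.

\medskip\noindent\textbf{Claim 1:} Every integer $a$ is good at some stage.

\noindent\emph{Proof of Claim 1.} The clusters of the index $1$ at
$p_0,p_\tau,p_{2\tau},\dots,p_{m\tau}$ form a decreasing sequence of $m+1$
nonempty subsets of $[m]$. Two consecutive terms are therefore equal. So for
some $i<m$, the profile of $a$ is the same at all $p_t$ with
$i\tau\le t\le(i+1)\tau$. It equals $\pi_t$ for some $t$ with
$i\tau\le t<(i+1)\tau$. \hfill$\blacksquare$

\medskip\noindent\textbf{Claim 2:} There are a stage $t$ and an integer $\beta$
with $0\le\beta<2^{p_t}$ such that every integer congruent to $\beta$ modulo
$2^{p_t}$ is congruent modulo $2^{p_{t+1}}$ to an integer that is good at stage
$t$.

\noindent\emph{Proof of Claim 2.} Otherwise, every residue class modulo
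$2^{p_t}$ contains a residue class modulo $2^{p_{t+1}}$ with no element good at
stage $t$. Applying this for $t=0,\dots,T-1$ in turn, we reach a residue class
modulo $2^k$ whose elements are good at no stage. This contradicts Claim~1.
\hfill$\blacksquare$

\medskip
Fix $t$ and $\beta$ as in Claim 2. Write $p:=p_t$ and $q:=p_{t+1}$, and let $C$
and $(o_b)_{b\in C}$ be the data of $\pi_t$. Choose $a_0\equiv\beta\pmod{2^p}$
good at stage $t$, and set $w:=w(a_0)$. Let $F$ be the graph on $C$ with
$F(b,c):=\Gamma(w_b,w_c)$, and give $b$ the height $h(b):=\beta+o_b$. Thus
$w_b\equiv h(b)\pmod{2^p}$.

\medskip\noindent\textbf{Claim 3:} $(F,h)$ is a compatible template.

\noindent\emph{Proof of Claim 3.} The heights lie in an interval of
$4m-1<2^p$ integers. So distinct heights have distinct residues modulo $2^p$,
and the vertices $w_b$, $b\in C$, miss a residue class. By Lemma~\ref{lem:gap},
$(F,h)$ is a template. If $|h(b)-h(c)|\ge2$, then $h(b)$ and $h(c)$ are
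$p$-far, because they differ by at most $4m-2\le2^p-2$. Hence
$F(b,c)=\Gamma(h(b),h(c))$. \hfill$\blacksquare$

\medskip
Replace the vertex $1$ of $F$ by $D+1$ pairwise nonadjacent copies
$1_0,\dots,1_D$ of the same height. We obtain a compatible template $F'$ with
at most $m+D$ vertices. For $e\in V(F')$, let $b(e)\in C$ be the vertex of $F$
from which it comes. By the choice of $q$, Lemma~\ref{lem:copy} provides a map
$f$ for $F'$, with $f(e)\equiv\beta+o_{b(e)}\pmod{2^p}$.

For each $e$, Claim 2 gives an integer $a_e$ that is good at stage $t$ and
satisfies $a_e\equiv f(e)-o_{b(e)}\pmod{2^q}$. Let
\[
x_e:=w(a_e)_{b(e)}\in V(G).
\]
Since $a_e$ has profile $\pi_t$ at $q$, we have $x_e\equiv f(e)\pmod{2^q}$.
Consequently:
\begin{itemize}
\item the map $e\mapsto x_e$ is an embedding of $F'$, by Lemma~\ref{lem:copy};
\item $x_e$ has the same colours as $w_{b(e)}$, since $w(a_e)$ and $w$ have the
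same type;
\item $x_e\in U$ if $b(e)\in\{1,2\}$;
\item for every index $c\notin C$ we have $x_e\ne w_c$ and
$\Gamma(x_e,w_c)=\Gamma(w_{b(e)},w_c)$. This follows from (b), since $C$ is a
$p$-cluster of $w$ and $x_e\equiv w_{b(e)}\pmod{2^p}$.
\end{itemize}

For $0\le i\le D$, replace $w_1$ by $x_{1_i}$ in the tuple $w$, and replace
$w_b$ by $x_b$ for all $b\in C\setminus\{1\}$. The resulting tuple has distinct
entries and the same type as $w$. Its second entry, which is $x_2$ if $2\in C$
and $w_2$ otherwise, belongs to $U$ and does not depend on $i$. This vertex
therefore has the $D+1$ neighbours $x_{1_0},\dots,x_{1_D}$ in the $\psi$-graph,
a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:components}}

Let $k$ be given by Lemma~\ref{lem:interval}. The \emph{core} of a witness $w$
is the union of the $k$-clusters of the indices $1$ and $2$. The \emph{refined
type} of $w$ is its type together with the residues of its entries modulo
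$2^k$. There are finitely many refined types, and the refined type determines
the core.

Suppose that the proposition fails. A large connected graph of bounded degree
has large diameter. So there are pairs $(G_n,U_n)$ whose $\psi$-graphs are
connected, have maximum degree at most $D$, and have diameters
$1\le d_0<d_1<\cdots$. In the $n$-th of these graphs, choose a shortest path
$u^n_0,\dots,u^n_{d_n}$ between two vertices at distance $d_n$, and choose a
witness for each edge of this path. After passing to a subsequence, we may
assume that the set of refined types of the chosen witnesses does not depend
on~$n$.

Let $K_n$ be the set of all entries $w_b$, where $w$ is a chosen witness in
$G_n$ and $b$ is in its core. This set contains the path. If $a$ is given by
Lemma~\ref{lem:interval} for $(G_n,U_n)$, then by (a) no element of $K_n$ is
congruent to $a$ modulo $2^k$. By Lemma~\ref{lem:gap}, $\Gamma\res{K_n}$,
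labelled by residues, is a $(\ZZ/2^k\ZZ)$-cograph.

Add labels that record the colours, membership in $U_n$, and the two vertices
$u^n_0$ and $u^n_{d_n}$. By Lemma~\ref{lem:cog}(3), there are $n<n'$ and an
embedding $g$ of $\Gamma\res{K_n}$ in $\Gamma\res{K_{n'}}$ that preserves the
residues and all these labels.

Let $w$ be the witness chosen for the edge $\{u^n_i,u^n_{i+1}\}$, and let $w'$
be a chosen witness in $G_{n'}$ with the same refined type. Define a tuple
$w''$ in $G_{n'}$ by
\[
w''_b:=
\begin{cases}
g(w_b)&\text{if $b$ is in the core,}\\
w'_b&\text{otherwise.}
\end{cases}
\]
Inside the core, $w''$ has the colours and adjacencies of $w$, because $g$ is
an embedding. Outside the core it agrees with $w'$. If $b$ is in the core and
$c$ is not, then $g(w_b)\equiv w'_b\pmod{2^k}$. So (b), applied to $w'$, gives
$w''_b\ne w''_c$ and $\Gamma(w''_b,w''_c)=\Gamma(w'_b,w'_c)$. Thus $w''$ has
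distinct entries and the same type as $w$.

It follows that $g(u^n_i)$ and $g(u^n_{i+1})$ are adjacent in the $\psi$-graph
on $U_{n'}$, for every $i<d_n$. Hence $u^{n'}_0$ and $u^{n'}_{d_{n'}}$ are at
distance at most $d_n<d_{n'}$ in that graph, a contradiction. \hfill$\Box$

\begin{corollary}\label{cor:nopath}
If $\Gamma$ is rich, then $\age(\Gamma)$ satisfies item (3) of
Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Consider a transduction with formulas $\varphi_{ab}$, $a,b\in[c]$. Let $P$ be
an induced path in a graph that it produces from a member of $\age(\Gamma)$.
Add the colours $R_a:=\{x:(x,a)\in V(P)\}$, let $U$ be their union, and set
\[
\psi(x,y):=\bigvee_{a,b\in[c]}\bigl(R_a(x)\wedge R_b(y)\wedge\varphi_{ab}(x,y)\bigr).
\]
The $\psi$-graph on $U$ is the projection of $P$. It is connected and has
maximum degree at most $2c$. The formula $\psi$ does not depend on $P$, so
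Proposition~\ref{prop:components} gives $|V(P)|\le c|U|\le cN$.
\end{proof}

\subsection{Incomparable ages}

\begin{lemma}\label{lem:meagre}
If $\Gamma'$ is rich, then
$Z:=\{\Gamma\in\mathfrak D:\age(\Gamma)\subseteq\age(\Gamma')\}$ is nowhere
dense.
\end{lemma}

\begin{proof}
The set $Z$ is closed. Suppose that it contains all dyadic graphs with certain
prescribed bits of level less than $n$. Let $\Gamma_0$ be the one whose other
bits are all $0$. Then $\Gamma_0(i,j)$ depends only on the residues of $i$ and
$j$ modulo $2^n$.

Let $r\geq 2$. By Lemma~\ref{lem:rich}, $Z$ contains a rich graph that agrees
with $\Gamma_0$ on $[r]$. By Proposition~\ref{prop:not2}, $\age(\Gamma')$
contains a row of the corresponding graph $H_r$. This row is the graph $Q$ on
$[r]$ obtained from $\Gamma_0$ by joining consecutive integers. Colour $Q$ by
residues modulo $2^n$. The condition $Q(i,j)\ne\Gamma_0(i,j)$ is then expressed
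by a quantifier-free formula that does not depend on $r$, and it defines a path
with $r$ vertices. This contradicts Corollary~\ref{cor:nopath}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
The age of every rich graph satisfies (1), (2) and (3), by
Propositions~\ref{prop:wqo} and~\ref{prop:not2} and
Corollary~\ref{cor:nopath}.

The relation $\age(\Gamma)\subseteq\age(\Gamma')$ is Borel on $\mathfrak D^2$.
By Lemmas~\ref{lem:rich} and~\ref{lem:meagre}, its section at $\Gamma'$ is
meagre for comeagre many $\Gamma'$. By the Kuratowski--Ulam theorem
\cite[8.41]{K}, the relation is meagre. Hence the pairs of rich graphs with
incomparable ages form a comeagre subset of $\mathfrak D^2$. By the theorem of
Mycielski and Kuratowski \cite[19.1]{K}, a comeagre binary relation on a Cantor
space contains all pairs of distinct points of some Cantor subset. This gives
$2^{\aleph_0}$ pairwise incomparable ages. \hfill$\Box$

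\medskip\noindent\textbf{Proof of Corollary~\ref{cor:width}.}
Let $\Gamma$ be rich. Its age has unbounded clique-width by
Theorem~\ref{thm:DL}, Proposition~\ref{prop:not2} and
Corollary~\ref{cor:nopath}. By Proposition~\ref{prop:wqo}, it is closed under
replacing a vertex by a cograph, and its proper hereditary subclasses have
bounded clique-width. The cographs form one of these subclasses, and they have
unbounded linear clique-width \cite{GW}.

A graph has twin-width at most $d$ \cite{BKTW} if one can pass from the
partition into singletons to the one-part partition, merging two parts at a
time, so that each part is always complete or anticomplete to all but at most
$d$ other parts. In a finite induced subgraph of $\Gamma$, pass from the
residue classes modulo $2^{k+1}$ to those modulo $2^k$ by one merge at a time,
for decreasing $k$. During this step each class modulo $2^k$ contains at most
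two parts, and parts in $k$-far classes are complete or anticomplete to each
other. So each part has at most $1+2+2=5$ exceptions. \hfill$\Box$

\begin{remark}\label{rem:bip}
Let $\Gamma$ be rich, and let $\Gamma^b$ be the bipartite graph formed by its
edges between integers of opposite parity. Then $\age(\Gamma^b)$ also satisfies
(1), (2) and (3) of Theorem~\ref{thm:main}. For (1), note that $\Gamma^b$ is
dyadic and that Lemma~\ref{lem:copy} with $p=1$ gives embeddings that preserve
parity. For (2), the proof of Proposition~\ref{prop:not2} is unaffected by
deleting the edges between layers of the same parity. For (3), $\Gamma^b$ is
defined in $\Gamma$, coloured by parity, by a quantifier-free formula.
\end{remark}

\section{Proof of Theorem~\ref{thm:stable}}

A class has \emph{bounded shrub-depth} \cite{GHNOO} if there are an integer $d$
and a finite set $L$ such that each of its members $G$ has a \emph{model} of
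the following kind. The model consists of a labelling $\ell:V(G)\to L$,
symmetric operations $\star_0,\dots,\star_{d-1}$, and equivalence relations
${\sim_0}\supseteq\dots\supseteq{\sim_d}$ on $V(G)$, where $\sim_0$ has one
class and $\sim_d$ is equality. It is required that
$G(x,y)=\ell(x)\star_j\ell(y)$ whenever $x\sim_jy$ and $x\not\sim_{j+1}y$. Such
graphs are $L$-cographs. So a class that is not $2$-wqo has unbounded
shrub-depth.

A \emph{flipped $3P_r$} is a graph on $[3]\times[r]$ for which there is a
symmetric matrix $B:[r]^2\to\{0,1\}$ with the following property. The adjacency
of distinct vertices $(s,i)$ and $(s',j)$ is $1-B(i,j)$ if $s=s'$ and
$|i-j|=1$, and is $B(i,j)$ otherwise. We need the stable case of
\cite[Theorem 1.1]{M}.

\begin{theorem}[M\"ahlmann]\label{thm:M}
A stable hereditary class of unbounded shrub-depth contains a flipped $3P_r$
for arbitrarily large $r$.
\end{theorem}

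In a flipped $3P_r$, call the vertices $x_i:=(1,i)$ \emph{red}. Call the
vertices $g_i$ \emph{green}, where $g_i:=(2,i)$ for even $i$ and $g_i:=(3,i)$
for odd $i$. The adjacency of $g_i$ and $g_j$ is $B(i,j)$ for $i\neq j$, and
the adjacency of $x_i$ and $g_j$ is $B(i,j)$ for all $i,j$. The \emph{green
graph} is the subgraph induced on the green vertices.

\begin{lemma}\label{lem:green}
A stable hereditary class of unbounded shrub-depth contains a sequence of
flipped $3P_r$, with $r\to\infty$, whose green graphs have bounded shrub-depth.
\end{lemma}

\begin{proof}
A \emph{tree of depth $e$} in a graph $G$ consists of vertices $y_\tau$, for
$\tau\in\{0,1\}^e$, and $z_\sigma$, for $\sigma\in\{0,1\}^{<e}$, such that
$y_\tau\ne z_\sigma$ and $G(y_\tau,z_\sigma)=\epsilon$ whenever
$\sigma\epsilon$ is a prefix of $\tau$. A graph with a deep enough tree
contains a half-graph of any prescribed order \cite[Lemma 6.7.9]{H}. So the
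trees in a stable class have bounded depth.

Among the hereditary subclasses of unbounded shrub-depth, choose one, say
$\mathcal C$, for which the maximum depth of a tree is least. By
Theorem~\ref{thm:M}, it contains a sequence of flipped $3P_r$ with $r\geq2$ and
$r\to\infty$.

Suppose that the green graph of one of them has a tree of depth $e$, with
$y_\tau=g_{i(\tau)}$ and $z_\sigma=g_{j(\sigma)}$. We build a tree of depth
$e+1$ in the whole graph. Use $(3,j(\sigma))$ in place of $z_\sigma$. For
$|\tau|=e$, let $z_\tau:=(1,i')$, where $i'\in[r]$ and $|i'-i(\tau)|=1$.
Exactly one of $(1,i(\tau))$ and $(2,i(\tau))$ is adjacent to $z_\tau$. Take it
as $y_{\tau1}$, and the other as $y_{\tau0}$. Both have adjacency
$B(i(\tau),j(\sigma))$ to $(3,j(\sigma))$, so this is a tree of depth $e+1$.

Hence the hereditary closure of the green graphs is a subclass of $\mathcal C$
whose trees have smaller maximum depth. By the choice of $\mathcal C$, it has
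bounded shrub-depth.
\end{proof}

We now prove Theorem~\ref{thm:stable}. Take a sequence as in
Lemma~\ref{lem:green}. After passing to a subsequence, we may assume that the
models of the green graphs have the same $d$, the same $L$ and the same
operations $\star_j$. Fix a graph $G$ of the sequence, with matrix $B$, and
regard the model of its green graph as a model on $[r]$.

We first refine the model so that its classes are connected. Let $\approx_0$ be
$\sim_0$. Given $\approx_j$, with $j<d$, let $R_j$ be the graph on $[r]$ in
which distinct $i,i'$ are adjacent when
\[
i\approx_ji'\quad\text{and}\quad B(i,i')\ne\ell(i)\star_j\ell(i').
\]
Let $\approx_{j+1}$ be the equivalence whose classes are the components of
$R_j$. By induction, $\approx_j$ refines $\sim_j$, so $\approx_d$ is equality.
By construction,
\begin{equation}\label{eq:B}
B(i,i')=\ell(i)\star_j\ell(i')\quad\text{whenever }i\approx_ji'\text{ and }i\not\approx_{j+1}i'.
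\end{equation}
By Lemma~\ref{lem:cog}(1), each component of $R_j$ is an $L$-cograph. By
Lemma~\ref{lem:cog}(3), its diameter is at most some $\Delta$ depending only on
$L$.

Colour $G$ as follows. Record which vertices are red and which are green, and
give $x_i$ and $g_i$ the label $\ell(i)$. For each $j$, mark one green vertex
in each $\approx_j$-class as a \emph{$j$-leader}, and mark $x_i$ as
\emph{$j$-isolated} if the $\approx_j$-class of $i$ is $\{i\}$. None of the
formulas below depends on $G$.

\medskip\noindent\textbf{Claim 1:} There is an existential formula
$\varepsilon_j$ such that $\varepsilon_j(g_i,g_{i'})$ holds exactly when
$i\approx_ji'$.

\noindent\emph{Proof of Claim 1.} This is trivial for $j=0$. Given
$\varepsilon_j$, the edge relation of $R_j$ on green vertices is existential.
Let $\varepsilon_{j+1}$ assert that there is a walk of length at most $\Delta$
in this relation between its two arguments. \hfill$\blacksquare$

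\medskip\noindent\textbf{Claim 2:} There is an existential formula $\delta_j$
such that $\delta_j(x_i,g_{i'})$ holds exactly when $i\approx_ji'$ and $x_i$ is
not $j$-isolated.

\noindent\emph{Proof of Claim 2.} This is trivial for $j=0$. Let
$\delta_{j+1}(x,v)$ assert that $x$ is not $(j+1)$-isolated and that some green
vertex $u$ satisfies
\[
\delta_j(x,u),\qquad G(x,u)\ne\ell(x)\star_j\ell(u),\qquad\varepsilon_{j+1}(u,v).
\]
If $u=g_h$ satisfies this for $(x_i,g_{i'})$, then either $h=i$ or $h$ is
adjacent to $i$ in $R_j$. In both cases $i\approx_{j+1}h\approx_{j+1}i'$.
Conversely, suppose that $i\approx_{j+1}i'$ and that $x_i$ is not
$(j+1)$-isolated. Then $x_i$ is not $j$-isolated, and $i$ has a neighbour $h$
in $R_j$. Take $u:=g_h$. \hfill$\blacksquare$

\medskip
Let $i\ne i'$. We have $i\approx_ji'$ exactly when some green $v$ satisfies
both $\delta_j(x_i,v)$ and $\delta_j(x_{i'},v)$. We have $i\not\approx_ji'$
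exactly when one of $x_i,x_{i'}$ is $j$-isolated, or there are distinct
$j$-leaders $v,v'$ with $\delta_j(x_i,v)$ and $\delta_j(x_{i'},v')$. Thus both
conditions are existential in $(x_i,x_{i'})$.

Finally, $|i-i'|=1$ if and only if $G(x_i,x_{i'})\ne B(i,i')$. By
\eqref{eq:B}, this holds if and only if, for some $j<d$,
\[
i\approx_ji',\qquad i\not\approx_{j+1}i',\qquad G(x_i,x_{i'})\ne\ell(i)\star_j\ell(i').
\]
This condition is existential, and it defines a path on the red vertices. With
one more colour to select an initial segment of that path, we obtain every
finite path. \hfill$\Box$

\end{document}
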